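\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PM}{\mathbf{P}_{\mathcal M}}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\w}{\mathbf w}

\title{On the asymptotic stability of Markov chains induced by partitions: a proof by seminorms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an irreducible, aperiodic, positively recurrent transition
probability matrix on a denumerable set. Each way of writing $P$ as a sum of
nonnegative matrices gives rise to a Markov chain on the probability vectors,
the filtering process. T.~Kaijser proved that under his Condition B this chain
converges in distribution to a limit which does not depend on the starting
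point.

In this paper we give a short, elementary proof of Kaijser's theorem. We use
seminorms as test functions. The triangle inequality traps their expected
values asymptotically between two bounds, and one application of Fatou's lemma
shows that the bounds agree.

\medskip
\noindent{\bf MR Subject Classification.} Primary 60J05; Secondary 60F05.
\end{abstract}

\section{Introduction}

\subsection{The filtering process.}
Let $\{X_n\}$ be a Markov chain on a denumerable set $S$, and suppose that
each of its transitions emits a symbol from a denumerable set $\W$. The
conditional distributions of $X_n$ given the first $n$ symbols form a new
Markov chain, the {\em filtering process}. The main theorem of \cite{Kai11}
gives a condition under which this process converges in distribution. Our
purpose is to prove that theorem, in full generality, by simpler means.

\subsection{Partitions and words.}
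We write the elements of $l_1(S)$ as row vectors $z=(z_i)$, with norm
$\|z\|=\sum_i|z_i|$. The unit vectors are $e^i$, $i\in S$, and
$K\subset l_1(S)$ is the set of probability vectors, with the metric given by
the norm.

Throughout the paper $P$ is an irreducible, aperiodic, positively recurrent
transition probability matrix on $S$, and $\pi\in K$ is its stationary vector.
By the classical limit theorem for Markov chains (see \cite{Lin92}, Chapter 2),
\begin{equation}\label{erg}
\pi_i>0 \ \text{ for all } i\in S,\qquad
\lim_{n\to\infty}\|xP^n-\pi\|=0 \ \text{ for all } x\in K .
\end{equation}

We fix a {\bf partition} of $P$, that is, a denumerable family
$\mathcal M=\{M(w):w\in\W\}$ of nonnegative $S\times S$ matrices with sum $P$.
For a {\bf word} $\w=(w_1,\dots,w_n)\in\W^n$ we put
$M(\w)=M(w_1)\cdots M(w_n)$, the empty product being the identity. Thus
\begin{equation}\label{sum}
\sum_{\w\in\W^n}M(\w)=P^n .
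\end{equation}
For $x\in K$ we write
\[
x\cdot\w=xM(\w)/\|xM(\w)\| .
\]
If $xM(\w)=0$ we let $x\cdot\w=\pi$; such terms will always carry weight zero.

\subsection{The induced transition probability function.}
The filtering process moves from $x$ to $x\cdot w$ with probability
$\|xM(w)\|$. We denote its transition probability function by $\PM$. The
normalizing factors of successive steps cancel, so after $n$ steps
\begin{equation}\label{nstep}
\PM^n(x,\cdot)=\sum_{\w\in\W^n}\|xM(\w)\|\,\delta_{x\cdot\w},
\end{equation}
where $\delta_y$ is the unit mass at $y$.

Let $\mathcal P(K)$ be the set of Borel probability measures on $K$. One calls
$\PM$ {\bf asymptotically stable} if there is a $\mu\in\mathcal P(K)$ such that
\[
\lim_{n\to\infty}\int_K f(y)\,\PM^n(x,dy)=\int_K f\,d\mu
\]
for every $x\in K$ and every bounded continuous function $f$ on $K$.

The {\bf barycenter} of $\mu\in\mathcal P(K)$ is the vector in $K$ with
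coordinates $\int x_i\,\mu(dx)$, and $\mathcal P(K|\pi)$ is the set of measures
with barycenter $\pi$. By (\ref{sum}) and (\ref{nstep}), the barycenter of
$\PM^n(x,\cdot)$ is $xP^n$.

\subsection{Previous work.}
The problem originates with Blackwell \cite{Bla57}. For finite $S$, Kaijser
\cite{Kai75} proved asymptotic stability under a subrectangularity condition.
Kochman and Reeds \cite{KR06} weakened this to a rank one condition, using the
theory of equicontinuous Markov chains on compact spaces.

For infinite $S$ the set $K$ is not locally compact. The proof in \cite{Kai11}
deals with this by means of a Lipschitz estimate for the transition operator, a
transport construction which changes the barycenter of a measure, and an
ergodic theorem for chains with a ``shrinking property''. The same method is
extended to general state spaces in \cite{Kai13}.

The closest work to ours, and the simplest earlier proof that we know of, is
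due to Chigansky and van Handel \cite{CvH10}. They obtain Kaijser's theorem
from their necessary and sufficient Condition C. Following Kunita \cite{Kun71},
they construct a minimal and a maximal filter over the two-sided stationary
chain. They prove that the distance between these filters converges almost
surely, and use Birkhoff's ergodic theorem to find stopping times along which
it tends to zero. The conclusion then follows from their Theorem 3.1, on the
equivalence of the equality of the two filters, unique ergodicity, pathwise
filter stability and convergence in distribution.

We owe several ideas to these papers and to others. The bounds of Lemma
\ref{bounds} are Kunita's convexity bounds; versions of them also appear in
section 12 of \cite{Kai11}, after the proof of the main theorem. The plan of
using a contracting word to make the two extremes coincide is that of
\cite{CvH10}. Our inequality (\ref{shrink}) is of Doeblin's type, and may be
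seen as a limiting form of Kaijser's shrinking property. Sublinear test
functions are familiar from the comparison of experiments \cite{Bla53}, and the
preservation of convexity by the filter is found in \cite{Ast69}. Homogeneity
of test functions is exploited for equicontinuity in \cite{KR06} and for
nonexpansiveness in \cite{RV12}.

Our contribution is to close the gap between the two bounds directly, by
applying Fatou's lemma to the identity (\ref{key}). This makes the path space,
martingales, Birkhoff's theorem and the Kantorovich metric unnecessary, and no
separate argument is needed to pass from uniqueness of an invariant measure to
convergence. Besides (\ref{erg}) and basic measure theory we use only
Prokhorov's theorem: a tight sequence of probability measures on a metric space
has a weakly convergent subsequence (\cite{Bil99}, Theorem 5.1).

\subsection{The main theorem.}
In our notation the hypothesis of \cite{Kai11} is the following.

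\medskip\noindent
{\bf Condition B.} {\em To each $\rho>0$ there corresponds a state $i_0$ with
the following property, in which $E=\{x\in K: x_{i_0}\ge\pi_{i_0}/2\}$.
Whenever a compact set $C\subset K$ satisfies
\begin{equation}\label{large}
\mu(C\cap E)\ge\pi_{i_0}/3\quad\text{for all }\mu\in\mathcal P(K|\pi),
\end{equation}
there is a word $\w$ such that $e^{i_0}M(\w)\ne0$ and
$\|x\cdot\w-e^{i_0}\cdot\w\|<\rho$ for all $x\in C\cap E$.}

\begin{theorem}[Kaijser]\label{main}
Let $\mathcal M$ be a partition of an irreducible, aperiodic, positively
recurrent transition probability matrix on a denumerable set. If Condition B
holds, then $\PM$ is asymptotically stable.
\end{theorem}

We shall use Condition B only at the single point $x=\pi$, where it takes the
following form.

\medskip\noindent
{\bf Condition B0.} {\em For each $\rho>0$ there are a state $i_0$ and a word
$\w_0$ such that $e^{i_0}M(\w_0)\ne0$ and
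$\|e^{i_0}\cdot\w_0-\pi\cdot\w_0\|<\rho$.}

\subsection{The plan of the paper.}
Section 2 is the core of the paper: there we prove convergence when the test
function is a seminorm. Section 3 contains two routine lemmas on measures on
$K$, and in section 4 we deduce Theorem \ref{main}. In section 5, which is not
needed for the proof, we note that Condition B0 is also necessary.

\section{A limit theorem for seminorms.}

Let $\N$ be the set of seminorms $u$ on $l_1(S)$ such that $u(z)\le\|z\|$ for
all $z$. Every $u\in\N$ satisfies $|u(y)-u(z)|\le\|y-z\|$. In particular $u$ is
continuous, so its triangle inequality extends to convergent series.

Fix $u\in\N$ and define
\[
u_n(z)=\sum_{\w\in\W^n}u(zM(\w)),\qquad z\in l_1(S),\quad n=0,1,2,\dots
\]
This is a sum of seminorms, and by (\ref{sum})
\[
u_n(z)\le\sum_{i\in S}|z_i|\sum_{\w\in\W^n}\|e^iM(\w)\|=\|z\| .
\]
Hence $u_n\in\N$. For $x\in K$, homogeneity and (\ref{nstep}) give
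\begin{equation}\label{integral}
u_n(x)=\int_K u(y)\,\PM^n(x,dy),
\end{equation}
and by splitting a word of length $m+n$ after its first $m$ letters we get
\begin{equation}\label{split}
u_{m+n}(x)=\sum_{\w\in\W^m}u_n(xM(\w))
=\sum_{\w\in\W^m}\|xM(\w)\|\,u_n(x\cdot\w).
\end{equation}
Set
\[
a_n=u_n(\pi),\qquad b_n=\sum_{i\in S}\pi_i\,u_n(e^i).
\]

\begin{lemma}\label{bounds}
For every $x\in K$ and every $n$,
\[
a_n\le\liminf_{m\to\infty}u_m(x)\le\limsup_{m\to\infty}u_m(x)\le b_n .
\]
\end{lemma}
{\em Proof.} Apply the triangle inequality for $u_n$ first to
$xP^m=\sum_{\w}xM(\w)$ and then to $xM(\w)=\sum_i(xM(\w))_i\,e^i$. This gives
\[
u_n(xP^m)\le\sum_{\w\in\W^m}u_n(xM(\w))\le\sum_{i\in S}(xP^m)_i\,u_n(e^i).
\]
The middle term is $u_{m+n}(x)$. The outer terms differ from $a_n$ and $b_n$
respectively by at most $\|xP^m-\pi\|$, which tends to zero by (\ref{erg}).
$\;\Box$

\begin{theorem}\label{semi}
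Suppose that Condition B0 holds and let $u\in\N$. Then
$\lim_{m\to\infty}u_m(x)$ exists for every $x\in K$ and does not depend on $x$.
\end{theorem}
{\em Proof.} Let $\Delta=\inf_n(b_n-a_n)$. By Lemma \ref{bounds} we have
$0\le\Delta\le1$, and it suffices to prove that $\Delta=0$. The same lemma
shows that
\begin{equation}\label{gap}
\limsup_{n\to\infty}\,[u_n(x)-u_n(y)]\le\Delta\qquad\text{for all }x,y\in K .
\end{equation}

Given $\rho>0$, take $i_0$ and $\w_0$ from Condition B0, and let $N$ be the
length of $\w_0$. The numbers
\begin{equation}\label{weights}
p(i,\w)=\pi_i\,\|e^iM(\w)\|,\qquad (i,\w)\in S\times\W^N,
\end{equation}
have sum $1$, and $\alpha=p(i_0,\w_0)$ is positive. Since the matrices are
nonnegative, $\sum_i p(i,\w)=\|\pi M(\w)\|$. Therefore (\ref{split}), applied
to each $e^i$ and to $\pi$, yields
\begin{equation}\label{key}
b_{N+n}-a_{N+n}
=\sum_{i,\w}p(i,\w)\,\bigl[u_n(e^i\cdot\w)-u_n(\pi\cdot\w)\bigr].
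\end{equation}

Now let $n\to\infty$. The left side is always at least $\Delta$. On the right
side, the bracket belonging to $(i_0,\w_0)$ is less than $\rho$ for every $n$,
because $u_n\in\N$. Every other bracket is at most $1$ and, by (\ref{gap}), has
upper limit at most $\Delta$. Fatou's lemma, in its form for upper limits of
functions bounded above, gives
\begin{equation}\label{shrink}
\Delta\le\alpha\rho+(1-\alpha)\Delta .
\end{equation}
Since $\alpha>0$, this says that $\Delta\le\rho$. As $\rho$ was arbitrary,
$\Delta=0$. $\;\Box$

\section{Two lemmas on probability measures on $K$.}

\begin{lemma}\label{determine}
If $\mu,\nu\in\mathcal P(K)$ and $\int u\,d\mu=\int u\,d\nu$ for all $u\in\N$,
then $\mu=\nu$.
\end{lemma}
{\em Proof.} Let $F\subset S$ be finite and nonempty, let $t_i>0$ for $i\in F$,
and put $v(z)=\max_{i\in F}|z_i|/t_i$. For $r>0$ the seminorm
$\max\{v(z),r\|z\|\}$ is a multiple of an element of $\N$, and on $K$ it equals
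$\max\{v,r\}$. So for $h>0$ the function
\[
\bigl(\max\{v,1+h\}-\max\{v,1\}\bigr)/h
\]
has the same integral under $\mu$ and $\nu$. It takes its values in $[0,1]$,
and as $h\downarrow0$ it tends to the indicator of $\{v\le1\}$. Hence $\mu$ and
$\nu$ agree on all the sets $\{x\in K:x_i\le t_i,\ i\in F\}$. This family is
closed under finite intersections and generates the same $\sigma$-field as the
coordinates. That $\sigma$-field contains all balls, so it is the Borel field
of the separable space $K$. $\;\Box$

\medskip
For a single barycenter the next lemma is proved, in another way, in section 5
of \cite{Kai11}.

\begin{lemma}\label{tight}
Let $q^1,q^2,\dots\in K$ converge to $\pi$, and let $\epsilon>0$. There is a
compact set $C\subset K$ such that $\mu(C)\ge1-\epsilon$ for every
$\mu\in\mathcal P(K)$ whose barycenter is one of the vectors $q^n$.
\end{lemma}
{\em Proof.} Since the sequence converges in norm, for each $k\ge1$ there is a
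finite set $F_k\subset S$ with $\sum_{i\notin F_k}q^n_i\le\epsilon4^{-k}$ for
all $n$. Let
\[
C=\Bigl\{x\in K:\ \sum_{i\notin F_k}x_i\le2^{-k}\ \text{ for all }k\ge1\Bigr\}.
\]
This set is closed in $l_1(S)$, and for each $k$ it lies within distance
$2^{-k}$ of the finite-dimensional cube $[0,1]^{F_k}$. It is therefore totally
bounded and compact. By Markov's inequality,
$\mu(K\setminus C)\le\sum_{k\ge1}2^k\epsilon4^{-k}=\epsilon$. $\;\Box$

\section{The proof of Theorem \ref{main}.}

{\bf Step 1.} {\em Condition B implies Condition B0.}
Let $\rho>0$, and let $i_0$ and $E$ be as in Condition B. By Lemma \ref{tight}
with $q^n=\pi$, there is a compact set $C$ such that
$\mu(C)\ge1-\pi_{i_0}/6$ for all $\mu\in\mathcal P(K|\pi)$. Adding one point if
necessary, we may assume that $\pi\in C$. For $\mu\in\mathcal P(K|\pi)$ we have
\[
\pi_{i_0}=\int_K x_{i_0}\,\mu(dx)\le\pi_{i_0}/2+\mu(E),
\]
and hence $\mu(C\cap E)\ge\pi_{i_0}/2-\pi_{i_0}/6=\pi_{i_0}/3$. Thus $C$
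satisfies (\ref{large}). Since $\pi\in C\cap E$, the word supplied by
Condition B is as required in Condition B0.

\medskip\noindent
{\bf Step 2.} {\em Condition B0 implies asymptotic stability.}
Let $x\in K$. The measures $\PM^n(x,\cdot)$ have barycenters $xP^n\to\pi$, so
they form a tight sequence by Lemma \ref{tight}. By Prokhorov's theorem, every
subsequence has a further subsequence which converges weakly to some
$\mu\in\mathcal P(K)$. Each $u\in\N$ is bounded and continuous on $K$, so by
(\ref{integral}) and Theorem \ref{semi}
\[
\int_K u\,d\mu=\lim_{n\to\infty}u_n(x)=\lim_{n\to\infty}u_n(\pi).
\]
The right side depends neither on the subsequence nor on $x$. By Lemma
\ref{determine} the same is true of $\mu$. Consequently the whole sequence
$\PM^n(x,\cdot)$ converges weakly to this one measure $\mu$, for every
$x\in K$. $\;\Box$

\section{On Condition B0.}

Nothing was lost in passing to Condition B0, as the following converse of
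Step 2 shows. It can also be read off from Theorem 3.1 of \cite{CvH10}, but a
direct proof is short.

\begin{proposition}
If $\PM$ is asymptotically stable, then Condition B0 holds.
\end{proposition}
{\em Proof.} Choose $(i,\w)\in S\times\W^N$ at random with the probabilities
(\ref{weights}), and put $\xi^N=e^i\cdot\w$ and $\zeta^N=\pi\cdot\w$. Then
$\zeta^N$ is the conditional mean of $\xi^N$ given $\w$, and both vectors have
mean $\pi$. Their distributions are $\sum_i\pi_i\PM^N(e^i,\cdot)$ and
$\PM^N(\pi,\cdot)$, which by hypothesis have the same weak limit as
$N\to\infty$. Hence, for each $j\in S$,
\[
\mathbb E\bigl[(\xi^N_j-\zeta^N_j)^2\bigr]
=\mathbb E\bigl[(\xi^N_j)^2\bigr]-\mathbb E\bigl[(\zeta^N_j)^2\bigr]
\longrightarrow0 .
\]
Since also $\mathbb E|\xi^N_j-\zeta^N_j|\le2\pi_j$, dominated convergence gives
$\mathbb E\|\xi^N-\zeta^N\|\to0$. Given $\rho>0$, for large $N$ some pair
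$(i,\w)$ with $p(i,\w)>0$ must therefore satisfy
$\|e^i\cdot\w-\pi\cdot\w\|<\rho$. $\;\Box$

\begin{thebibliography}{99}

\bibitem{Ast69} \AA str\"om, K. J.: Optimal control of Markov processes with
incomplete state information II. The convexity of the loss function.
{\em J. Math. Anal. Appl.}, {\bf 26}, 403--406 (1969)

\bibitem{Bil99} Billingsley, P.: {\em Convergence of Probability Measures},
2nd ed., Wiley, New York, 1999

\bibitem{Bla53} Blackwell, D.: Equivalent comparisons of experiments.
{\em Ann. Math. Statist.}, {\bf 24}, 265--272 (1953)

\bibitem{Bla57} Blackwell, D.: The entropy of functions of finite-state Markov
chains. In: {\em Transactions of the First Prague Conference on Information
Theory, Statistical Decision Functions, Random Processes}, Prague, 1957, 13--20

\bibitem{CvH10} Chigansky, P., van Handel, R.: A complete solution to
Blackwell's unique ergodicity problem for hidden Markov chains.
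{\em Ann. Appl. Probab.}, {\bf 20}, 2318--2345 (2010)

\bibitem{Kai75} Kaijser, T.: A limit theorem for partially observed Markov
chains. {\em Ann. Probab.}, {\bf 3}, 677--696 (1975)

\bibitem{Kai11} Kaijser, T.: On Markov chains induced by partitioned transition
probability matrices. {\em Acta Math. Sin. (Engl. Ser.)}, {\bf 27}, 441--476
(2011); arXiv:0907.4502

\bibitem{Kai13} Kaijser, T.: Convergence in distribution for filtering
processes associated to Hidden Markov Models with densities. arXiv:1305.5797
(2013)

\bibitem{KR06} Kochman, F., Reeds, J.: A simple proof of Kaijser's unique
ergodicity result for hidden Markov $\alpha$-chains.
{\em Ann. Appl. Probab.}, {\bf 16}, 1805--1815 (2006)

\bibitem{Kun71} Kunita, H.: Asymptotic behavior of the nonlinear filtering
errors of Markov processes. {\em J. Multivariate Anal.}, {\bf 1}, 365--393
(1971)

\bibitem{Lin92} Lindvall, T.: {\em Lectures on the Coupling Method}, Wiley,
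New York, 1992

\bibitem{RV12} Renault, J., Venel, X.: A distance for probability spaces, and
long-term values in Markov Decision Processes and Repeated Games.
arXiv:1202.6259 (2012)

\end{thebibliography}

\end{document}
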